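\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HP}{\mathcal{H}_P}
\newcommand{\RP}{\mathcal{R}_P}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Adjoint hypersurfaces of curved polytopes}
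\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kohn and Ranestad proved that a convex polytope with a simple hyperplane arrangement has a unique adjoint hypersurface. We prove this for polytopes with curved faces of geometric genus zero, in every dimension. The facets may have any degree and need not meet transversally. The only condition on singularities is that each face has rational singularities at its own vertices, and this cannot be relaxed to log canonical singularities. More generally, we determine the space of adjoints for faces of any genus and for any face poset. For real curved polytopes with smooth real faces, genus zero is necessary for uniqueness in dimensions two and three, but in no higher dimension. We also count the Wachspress coordinates of every order.
\end{abstract}

\section{Introduction}

Rational finite elements on a domain with algebraic boundary have a common denominator, the \emph{adjoint} of Wachspress~\cite{Wa}. It is defined by interpolation: it has to pass through those singularities of the boundary which are not faces of the domain. Adjoints also occur as numerators of the canonical forms of positive geometries~\cite{ABL}. The domains of Wachspress, called \emph{polypols}, have curved faces in general. The basic question is whether the interpolation problem has exactly one solution.

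Kohn and Ranestad~\cite{KR} answered this for convex polytopes in $\PP^n$ whose $d$ facet hyperplanes form a simple arrangement. In that case exactly one hypersurface of degree $d-n-1$ contains all intersections of these hyperplanes that are not spanned by faces. Br\"user and Weigert~\cite{BW} extended the theorem to all convex polytopes by prescribing multiplicities. For curved faces, uniqueness is proved in~\cite{Polypols} for plane polypols bounded by rational curves, and for a number of three-dimensional polypols bounded by quadrics. It is also known for amplituhedra in the Grassmannian of lines in $\PP^3$~\cite{RST}. In this article we solve the problem for polypols of every dimension, degree and combinatorial type.

\paragraph{\textbf{Polypols and residual schemes.}}
Varieties are irreducible and defined over $\C$, and resolutions of singularities are projective morphisms. We write $\tilde F$ for a resolution of a projective variety $F$, and $p_g(F)=h^0(\omega_{\tilde F})$ for its geometric genus.

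A \emph{configuration} in a projective variety $X$ of dimension $n\geq1$ is a finite set $P$ of closed subvarieties with $X\in P$. Its elements are called \emph{faces}. Those of dimension $0$, $1$ and $n-1$ are the \emph{vertices}, \emph{edges} and \emph{facets}. We call $P$ \emph{admissible} if, for all faces $F\subsetneq G$, the variety $G$ has rational singularities at a general point of $F$.

A \emph{polypol} is an admissible configuration whose inclusion poset, graded by dimension, is the poset of nonempty faces of a convex $n$-polytope, or more generally of a regular CW complex which is the closure of one $n$-cell. Here admissibility only says that each face has rational singularities (for instance, is smooth) at its own vertices. Elsewhere the singularities are arbitrary, and no transversality is required.

Let $P$ be a configuration in $\PP^n$. We write $\HP$ for the union of the facets and $d$ for its degree. For a prime divisor $E$ on a resolution $\pi\colon M\to\PP^n$, let $k_E$ be the order of the Jacobian of $\pi$ along $E$. Put $\varepsilon_E=1$ if $\pi(E)$ is a face, and $\varepsilon_E=0$ otherwise. The \emph{residual scheme} $\RP$ is defined by the ideal sheaf of all local functions $f$ with
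\begin{equation}\label{eq:def}
\ord_E f\;\geq\;\ord_E\HP-k_E-\varepsilon_E
\end{equation}
for all $E$ whose image meets the domain of $f$. A single log resolution suffices to compute it; see~\eqref{eq:push}. An \emph{adjoint} of $P$ is a hypersurface of degree $d-n-1$ containing $\RP$.

Recall that $(\PP^n,\HP)$ is \emph{log canonical} if $\ord_E\HP-k_E\leq1$ for all $E$. The images of the $E$ with equality are then its \emph{log canonical centres}. The next statement, proved in Section~\ref{sec:residual}, shows that our definition extends the earlier ones.

\begin{proposition}\label{prop:compare}
Let $P$ be a configuration in $\PP^n$.
\begin{enumerate}
\item If $(\PP^n,\HP)$ is log canonical, then $\RP$ is the reduced union of the log canonical centres which are not faces. For a convex polytope with a simple arrangement, this is the residual arrangement of~\cite{KR}.
\item If $P$ consists of the spans of the faces of a convex polytope, then $\RP$ is given by the conditions of~\cite{BW}: along each intersection $L$ of facet hyperplanes, $\mult_Lf$ is at least $\mult_L\HP-\codim L$, and strictly larger if $L$ is not a face.
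\item If $n=2$ and the vertices are nodes of $\HP$, then $\RP$ is given by the conductor ideals at the other singular points of $\HP$, as in~\cite{Polypols}.
\end{enumerate}
\end{proposition}

\paragraph{\textbf{Existence and uniqueness.}}
Our main result is the following theorem. We prove it in Section~\ref{sec:adjoint}.

\begin{theorem}\label{thm:main}
Every polypol $P$ in $\PP^n$ has an adjoint $A_P$ which contains no facet, and no vertex at which $(\PP^n,\HP)$ is log canonical. If all faces of positive dimension have geometric genus zero, then $A_P$ is the only adjoint, that is,
$$h^0(\PP^n,\cI_{\RP}(d-n-1))=1.$$
\end{theorem}

By Proposition~\ref{prop:compare}, this contains the theorem of Kohn and Ranestad, its extension to all convex polytopes, and the theorem on plane polypols. The genus condition holds as soon as the faces have rational parametrizations. It does not involve the residual scheme, whose components may have any genus.

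\begin{example}
In~\cite{KR} a hypercube is perturbed by moving its facets. Let us move its $2^n$ vertices instead, where $n\geq2$, and span the faces multilinearly. Thus we take the images of the proper torus invariant subvarieties of $(\PP^1)^n\subset\PP^{2^n-1}$ under a general projection to $\PP^n$. The centre of projection has codimension $n+1$. It therefore misses the join of each proper face with each vertex, and the tangent spaces at the vertices. So every proper face is mapped birationally, and its image is smooth at its own vertices and contains no other vertex.

We obtain a polypol with rational faces and $2n$ facets of degree $(n-1)!$. It has a unique adjoint, of degree $2\cdot n!-n-1$. For the tesseract, the boundary consists of eight sextic threefolds and the adjoint has degree $43$.
\hfill$\diamondsuit$
\end{example}

\paragraph{\textbf{The space of adjoints.}}
For faces of positive genus we can count the adjoints exactly. Orient the cells of the CW complex of a polypol, and let $[G:F]=\pm1$ be the incidence numbers. Restriction of holomorphic forms defines maps
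$$
\rho_j\colon\bigoplus_{\dim G=j+1}H^0(\tilde G,\Omega^j)\longrightarrow\bigoplus_{\dim F=j}H^0(\tilde F,\Omega^j),\qquad
(\alpha_G)_G\longmapsto\Big(\sum_{G\supset F}[G:F]\,\alpha_G|_F\Big)_F .
$$

\begin{theorem}\label{thm:count}
Every polypol $P$ in $\PP^n$ satisfies
$$h^0(\PP^n,\cI_{\RP}(d-n-1))=1+\sum_{j=1}^{n-1}\dim\coker\rho_j .$$
\end{theorem}

The summand $1$ is the top Betti number of a sphere. For a configuration $P$ in $X$, let $\Sigma_P$ be the simplicial complex of chains in the poset $P\setminus\{X\}$.

\begin{theorem}\label{thm:homology}
For every admissible configuration $P$ in $\PP^n$, iterated residues give a surjection
$$H^0(\PP^n,\cI_{\RP}(d-n-1))\longrightarrow\tilde H_{n-1}(\Sigma_P,\C).$$
It is bijective if all faces of positive dimension have geometric genus zero.
\end{theorem}

\begin{example}
Consider a polyhedron in $\R^3$ bounded by a connected closed polyhedral surface of any genus. Assume that a face lies in the span of another face only if it is contained in that face. Then $\Sigma_P$ is a closed orientable surface, so the adjoint is unique.

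If two disjoint caps are cut off a disc, then $\Sigma_P$ is a graph with first Betti number two. Accordingly, the adjoints form a pencil: they are the lines through the point where the two extended chords meet.
\hfill$\diamondsuit$
\end{example}

Both theorems follow from Theorem~\ref{thm:structure}, which holds in every ambient variety. Applied on a log resolution, it also computes the adjoints of a configuration with no hypothesis at all; see Corollary~\ref{cor:arbitrary}.

In Section~\ref{sec:sharp} we examine whether the hypotheses of Theorem~\ref{thm:main} are necessary. Adapting a term from~\cite{Polypols}, we call a polypol in $\PP^n$ \emph{quasi-regular} if its CW complex is realized by closed semialgebraic cells $\sigma_F\subset\PP^n(\R)$, with $\sigma_F$ in the smooth locus of $F$.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item A quasi-regular polypol in $\PP^2$ or $\PP^3$ has a unique adjoint if and only if all its faces of positive dimension have geometric genus zero.
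\item For every $n\geq4$, some quasi-regular polypol in $\PP^n$ has a unique adjoint and a face birational to a K3 surface.
\item There is a configuration in $\PP^3$ with rational faces and the poset of a tetrahedron which has at least a pencil of adjoints. Its faces are smooth at their vertices, except for one simple elliptic singularity.
\end{enumerate}
\end{proposition}

Simple elliptic singularities are normal, Gorenstein and log canonical. So these properties cannot replace rational singularities in Theorem~\ref{thm:main}.

\paragraph{\textbf{Wachspress coordinates.}}
For a convex polytope with a simple arrangement, the numerators of the Wachspress coordinates form a basis of $H^0(\cI_{\RP}(d-n))$, indexed by the vertices~\cite{KR}. In Section~\ref{sec:coordinates} we extend this count to all polypols and all higher degrees.

\begin{theorem}\label{thm:coordinates}
For every polypol $P$ in $\PP^n$ and every $m\geq1$,
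$$h^0(\PP^n,\cI_{\RP}(d-n-1+m))=\sum_{F\in P}h^0(\tilde F,\omega_{\tilde F}(m)).$$
\end{theorem}

For $m=1$, a vertex contributes $1$, a linear face of positive dimension contributes $0$, and a rational edge of degree $e$ contributes $e-1$. We have not extended the description of the base locus given in~\cite{KR}.

\begin{problem}
For which polypols is $\cI_{\RP}(d-n)$ generated by global sections?
\end{problem}

\paragraph{\textbf{Logarithmic forms.}}
We view adjoints as differential forms and argue by taking residues, as in~\cite{Polypols,BW}. Brown and Dupont~\cite{BD} brought mixed Hodge theory to this subject. Their canonical forms are unique when the pair $(\PP^n,\HP)$ has genus zero, a condition which involves the residual strata as well as the faces. Koefler, Pavlov and Sinn~\cite{KPS} observed that for the $m=2$ amplituhedron all positive genus comes from the residual arrangement, and removed that arrangement to construct the canonical form. Our residue sequence is modelled on the polar complex of~\cite{KRT,GR}. The additional step is to control which subvarieties of a singular face carry infinitely near poles. We do this in Section~\ref{sec:sequence} by an inversion of adjunction, in the spirit of~\cite{Ka}, using two theorems of Ambro and Fujino.

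\section{The residual scheme}\label{sec:residual}

A \emph{form} on a variety $Z$ is a rational differential form of top degree. A \emph{divisor over $Z$} is a prime divisor on a resolution of $Z$, and its image in $Z$ is its \emph{centre}. A form is \emph{logarithmic} if it has at most a simple pole along every divisor over $Z$. Its \emph{polar centres} are the centres of the divisors along which it has a pole. These notions are local on $Z$.

Residues are normalized by $\Res_{z=0}(\frac{dz}{z}\wedge\eta)=\eta|_{z=0}$. An \emph{snc divisor} is a reduced divisor with simple normal crossings. Its \emph{strata} are the irreducible components of the intersections of one or more of its components.

\begin{lemma}\label{lem:snc}
Let $\varphi$ be a form on $Z$.
\begin{enumerate}
\item Let $M\to Z$ be a resolution on which the poles of $\varphi$ lie in an snc divisor $\Delta$. Then $\varphi$ is logarithmic if and only if it is a section of $\omega_M(\Delta)$. In that case its polar centres are the images of the strata on which this section does not vanish identically.
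\item Let $\varphi$ be logarithmic, and let $D\subset Z$ be a prime divisor meeting the smooth locus. Then $\Res_D\varphi$ is logarithmic on $D$, and its polar centres are polar centres of $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a divisor over $M$. At a general point of its centre, choose coordinates $x_1,\dots,x_k$ in which the centre is $x_1=\dots=x_c=0$ and $\Delta$ is $x_1\cdots x_r=0$, where $r\leq c$. Then $\omega_M(\Delta)$ is generated by $x_{r+1}\cdots x_k\bigwedge_i dx_i/x_i$. The wedge product has at most a simple pole along $E$, so the generator has order at least $c-r-1$. Hence it has at most a simple pole, and has one only if the centre is a stratum. Conversely, it has a pole along the divisor obtained by blowing up a stratum. This proves (1).

For (2), choose $M$ and $\Delta$ so that $\Delta$ contains the strict transform $\tilde D$. The residue is the restriction of $\varphi$ to $\omega_M(\Delta)|_{\tilde D}=\omega_{\tilde D}(\Delta-\tilde D)$. The strata of $(\Delta-\tilde D)|_{\tilde D}$ are strata of $\Delta$, so (2) follows from (1).
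\end{proof}

Let $P$ be a configuration in $X$. For a face $G$, we write $\cA_G$ for the sheaf on $G$ of logarithmic forms all of whose polar centres are faces. It contains the sheaf $\cK_G$ of logarithmic forms without polar centres, which is the direct image of $\omega_{\tilde G}$. For a vertex, both sheaves are $\C$.

Take a resolution $\pi\colon M\to X$ with an snc divisor $\Delta$ containing the preimages of all proper faces. Let $R$ be the reduced union of the strata which are not mapped onto faces. Lemma~\ref{lem:snc} gives
\begin{equation}\label{eq:push}
\cA_X=\pi_*\big(\cI_R\otimes\omega_M(\Delta)\big).
\end{equation}
In particular $\cA_X$ is coherent, and likewise every $\cA_G$.

Now let $X=\PP^n$, and let $h$ be a local equation of $\HP$. Condition~\eqref{eq:def} says that the form $f\,dx_1\wedge\dots\wedge dx_n/h$ has order at least $-\varepsilon_E$ along $E$. Therefore
\begin{equation}\label{eq:ideal}
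\cA_{\PP^n}=\cI_{\RP}\otimes\omega_{\PP^n}(\HP)\cong\cI_{\RP}(d-n-1).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
(1) The right hand side of~\eqref{eq:def} is positive exactly when $\ord_E\HP-k_E=1$ and the centre of $E$ is not a face. It then equals $1$, and the condition says that $f$ vanishes on the centre. The log canonical centres of a simple arrangement are its strata.

(2) Blow up all intersections $L$ of facet hyperplanes, in order of increasing dimension. The preimage of $\HP$ becomes an snc divisor with one component $E_L$ for each $L$. Its strata correspond to chains $L_1\subset\dots\subset L_r$, and the image of such a stratum is $L_1$. So $R$ is the union of those $E_L$ for which $L$ is not a face. By~\eqref{eq:push}, it is enough to impose~\eqref{eq:def} for the divisors $E_L$, and for these $k_{E_L}=\codim L-1$.

(3) There is no condition at a vertex, by (1). Near any other point, a section of $\omega_{\PP^2}(\HP)$ lies in $\cA_{\PP^2}$ if and only if its residue is regular on the normalization of $\HP$. This follows from Lemma~\ref{lem:snc}(2) and Proposition~\ref{prop:inversion} below. It is the usual description of the conductor.
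\end{proof}

\section{The residue sequence}\label{sec:sequence}

In this section we describe $\cA_G$ in terms of the facets of $G$. A variety with rational singularities is normal and Cohen--Macaulay, and a form without poles along its prime divisors is regular on every resolution~\cite[Thm.~5.10]{KM}. We also use the following special cases of the injectivity theorem (\cite{Am}, \cite[Thm.~6.1]{FuInj}) and the torsion-freeness theorem~\cite[Thm.~6.3(i)]{FuFund}.

\begin{theorem}[Ambro, Fujino]\label{thm:AF}
Let $\pi\colon M\to Z$ be a resolution of an affine variety, and let $B$ be an snc divisor on $M$.
\begin{enumerate}
\item The map $H^1(M,\omega_M(B))\to H^1(M,\omega_M(NB))$ is injective for all $N\geq1$.
\item Let $C\subsetneq Z$ be closed, and assume that no stratum of $B$ is mapped into $C$. Then no nonzero section of $R^1\pi_*\omega_M(B)$ is supported in $C$.
\end{enumerate}
\end{theorem}

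If $B+D$ is an snc divisor on $M$ and $D$ is smooth, we write $\delta_B\colon H^0(\omega_D(B))\to H^1(\omega_M(B))$ for the connecting map of the sequence
\begin{equation}\label{eq:res}
0\longrightarrow\omega_M(B)\longrightarrow\omega_M(B+D)\overset{\Res}{\longrightarrow}\omega_D(B)\longrightarrow0 .
\end{equation}
We first prove a converse to Lemma~\ref{lem:snc}(2).

\begin{proposition}\label{prop:inversion}
Let $Z$ have rational singularities. Let $\varphi$ be a form with at most simple poles along prime divisors $D_1,\dots,D_r\subset Z$ and no pole along any other prime divisor of $Z$. Assume that each $\eta_i=\Res_{D_i}\varphi$ is logarithmic on $D_i$. Then $\varphi$ is logarithmic, and each of its polar centres is one of the $D_i$ or a polar centre of one of the $\eta_i$.
\end{proposition}

\begin{proof}
We may assume that $Z$ is affine. Choose a resolution $\pi\colon M\to Z$ whose exceptional locus is a divisor $E$, such that the strict transforms of the $D_i$ are disjoint, with union $D$, and $E+D$ is snc. We also require that the preimage of each of the finitely many polar centres of the $\eta_i$ is a divisor. These preimages lie in $E$, so $\eta=(\eta_i)$ is a section of $\omega_D(E)$.

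Suppose that $0\leq B\leq E$, that $\eta$ is a section of $\omega_D(B)$, and that $\delta_B\eta=0$. Then $\eta$ lifts to a section $\varphi'$ of $\omega_M(B+D)$. The difference $\varphi-\varphi'$ has no pole along any prime divisor of $Z$, so it is regular on $M$. Hence
\begin{equation}\label{eq:member}
\varphi\in H^0(M,\omega_M(B+D)).
\end{equation}

We apply this first with $B=E$. For large $N$, the form $\varphi$ is a section of $\omega_M(NE+D)$ lifting $\eta$. So $\delta_E\eta$ maps to zero in $H^1(\omega_M(NE))$, and $\delta_E\eta=0$ by Theorem~\ref{thm:AF}(1). By~\eqref{eq:member}, $\varphi$ is logarithmic.

Now let $C$ be a subvariety of codimension at least two which is not a polar centre of any $\eta_i$. After shrinking $Z$ around a general point of $C$, no polar centre of an $\eta_i$ is contained in $C$. Choose $\pi$ so that, in addition, $T=\pi^{-1}(C)$ is a divisor, and put $B=E-T$. Then $\eta$ is a section of $\omega_D(B)$. Over $Z\setminus C$ it is lifted by $\varphi$. So $\delta_B\eta$, viewed as a section of $R^1\pi_*\omega_M(B)$, is supported in $C$.

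Since $B+D+T$ is snc, no stratum of $B+D$ is mapped into $C$. Theorem~\ref{thm:AF}(2) gives $\delta_B\eta=0$. By~\eqref{eq:member} and Lemma~\ref{lem:snc}(1), $C$ is not a polar centre of $\varphi$.
\end{proof}

The next lemma is a standard consequence of duality.

\begin{lemma}\label{lem:glue}
Let $Z$ be a normal Cohen--Macaulay affine variety, and let $D_1,\dots,D_r$ be distinct prime divisors. Let $\mathcal W$ be a finite set of subvarieties of codimension two, such that every $D_i$ containing some $W\in\mathcal W$ is smooth at a general point of $W$. Let $\eta_i$ be a form on $D_i$ whose poles on the normalization are simple and lie over members of $\mathcal W$. The following are equivalent.
\begin{enumerate}
\item The $\eta_i$ are the residues of a form with at most simple poles along the $D_i$ and no pole along any other prime divisor of $Z$.
\item $\sum_{D_i\supset W}\Res_W\eta_i=0$ for all $W\in\mathcal W$.
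\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=\bigcup D_i$. Applying $\mathcal Hom(-,\omega_Z)$ to $0\to\cI_D\to\cO_Z\to\cO_D\to0$ gives the residue sequence
$$0\to\omega_Z\to\mathcal Hom(\cI_D,\omega_Z)\to\omega_D\to0,$$
where $\omega_D$ is the dualizing sheaf. Thus (1) says that $\eta=(\eta_i)$ is a section of $\omega_D$. This sheaf satisfies Serre's condition $S_2$, so membership can be tested at the generic points of the subvarieties $W\subset D$ of codimension one.

Choose functions $t_1,\dots,t_s$ which restrict to a transcendence basis of $\C(W)$, and put $dt=dt_1\wedge\dots\wedge dt_s$. Then $\cO_{D,W}$ is a local ring of a reduced curve over $K=\C(t_1,\dots,t_s)$, and $\eta=\eta'\wedge dt$ for a differential $\eta'$ on this curve. By Rosenlicht's description~\cite[\S5.2]{Co}, $\eta$ lies in $\omega_{D,W}$ if and only if, for all $f\in\cO_{D,W}$, the residues of $f\eta'$ at the points of the normalization over $W$ sum to zero. If $W\notin\mathcal W$, there are no poles and this holds. If $W\in\mathcal W$, the sum is
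$$\mathrm{Tr}_{\C(W)/K}\Big(f|_W\cdot\sum_{D_i\supset W}\Res_W\eta_i\,/\,dt\Big).$$
The lemma follows because the trace form is nondegenerate.
\end{proof}

For the rest of this section, $P$ is admissible and $G$ is a face of dimension $k\geq1$. The letters $F$ and $W$ run over the faces of $G$ of dimensions $k-1$ and $k-2$. Let $G^\circ\subset G$ be the open set where $G$ has rational singularities. It meets every face of $G$. By normality, $G$ is smooth at a general point of $F$, and $F$ is smooth at a general point of each $W\subset F$.

We fix a resolution $\pi\colon\tilde G\to G$ and an snc divisor $\Delta$ on it with two properties. First, the strict transforms of the $F$ are disjoint components of $\Delta$; we call their union $D$. Second, the preimage of $G\setminus G^\circ$ and the preimage of each face of codimension at least two in $G$ are unions of components of $\Delta$. Let $B$ be the sum of the components which are mapped onto faces of codimension at least two in $G$.

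The components of $B+D$ are exactly the prime divisors of $\tilde G$ which are mapped onto faces. None of them lies over $G\setminus G^\circ$. As $\Delta$ is snc, it follows that
\begin{equation}\label{eq:meets}
\text{the image of every stratum of $B+D$ meets $G^\circ$.}
\end{equation}

\begin{lemma}\label{lem:model}
We have $\bigoplus_F\cA_F\subset\pi_*\omega_D(B)$. The sheaf $\cA_G$ consists of the sections of $\pi_*\omega_{\tilde G}(B+D)$ whose residues lie in $\bigoplus_F\cA_F$.
\end{lemma}

\begin{proof}
Suppose that a section of $\cA_F$ has a pole along a prime divisor of $D$. This divisor is mapped onto a face $Q$ of codimension at least two in $G$. It lies in a component of $\pi^{-1}(Q)$, and that component belongs to $B$. This proves the first assertion.

A section of $\cA_G$ is a section of $\pi_*\omega_{\tilde G}(B+D)$, and its residues lie in the $\cA_F$ by Lemma~\ref{lem:snc}(2). Conversely, let $\varphi$ be a section of $\pi_*\omega_{\tilde G}(B+D)$ with such residues. It is logarithmic, and its polar centres meet $G^\circ$ by~\eqref{eq:meets}. They are faces by Proposition~\ref{prop:inversion}, applied on $G^\circ$.
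\end{proof}

\begin{proposition}\label{prop:sequence}
Taking residues gives an exact sequence of sheaves
$$0\longrightarrow\cK_G\longrightarrow\cA_G\longrightarrow\bigoplus_F\cA_F\overset{\partial}{\longrightarrow}\bigoplus_W\cA_W,\qquad(\partial\eta)_W=\sum_{F\supset W}\Res_W\eta_F .$$
\end{proposition}

\begin{proof}
The sequence is a complex by Lemma~\ref{lem:glue}, applied to affine open subsets of $G^\circ$. A section of $\cA_G$ with zero residues has no pole along the prime divisors of $G^\circ$, and hence no polar centre meeting $G^\circ$. All faces meet $G^\circ$, so it is a section of $\cK_G$.

Let $\eta$ be a section of $\ker\partial$ over an affine open set $U\subset G$. By Lemma~\ref{lem:model}, it defines a section $\delta_B\eta$ of $R^1\pi_*\omega_{\tilde G}(B)$ over $U$. On each affine open subset of $U\cap G^\circ$, Lemma~\ref{lem:glue} provides a form with residues $\eta$, and this form is a section of $\cA_G$ by Proposition~\ref{prop:inversion}. So $\delta_B\eta$ is supported in $U\setminus G^\circ$. It vanishes by~\eqref{eq:meets} and Theorem~\ref{thm:AF}(2). Hence $\eta$ lifts to a section of $\pi_*\omega_{\tilde G}(B+D)$ over $U$, which lies in $\cA_G$ by Lemma~\ref{lem:model}.
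\end{proof}

\section{The adjoint}\label{sec:adjoint}

We now pass to global sections. Let $P$ be an admissible configuration in a projective variety $X$. A \emph{flag} from $F_j$ to $F_k$ is a chain of faces $\Phi=(F_j\subset F_{j+1}\subset\dots\subset F_k)$ with $\dim F_i=i$. A family $(\eta_\Phi)$ indexed by flags is \emph{balanced} if
$$\sum_{F_i}\eta_\Phi=0\qquad\text{for all }j<i<k.$$
In such sums all other members of the flag are fixed. By Proposition~\ref{prop:sequence}, the iterated residues $\Res_\Phi\varphi$ of a section of $\cA_{F_k}$ are balanced.

If $F$ has codimension one in a face $G$, then~\eqref{eq:res} with $B=0$ gives the Gysin map $\gamma\colon H^0(\omega_{\tilde F})\to H^1(\omega_{\tilde G})$. For $0\leq j\leq\dim G$, let $\Lambda_j(G)$ be the space of balanced families $\eta_\Phi\in H^0(\omega_{\tilde F_j})$, indexed by all flags from $j$-dimensional faces to $G$, which satisfy
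\begin{equation}\label{eq:gysin}
\sum_{F_j}\gamma(\eta_\Phi)=0\quad\text{in }H^1(\omega_{\tilde F_{j+1}}).
\end{equation}
For $j=\dim G$ there are no conditions, and $\Lambda_j(G)=H^0(\omega_{\tilde G})$.

\begin{theorem}\label{thm:structure}
For the faces $G$ of an admissible configuration there are decompositions
$$H^0(G,\cA_G)=\bigoplus_{j=0}^{\dim G}L_j(G)$$
which are preserved by residues, and $\varphi\mapsto(\Res_\Phi\varphi)_\Phi$ is an isomorphism $L_j(G)\cong\Lambda_j(G)$.
\end{theorem}

The decomposition comes from mixed Hodge theory; see~\cite{De} or~\cite[Ch.~3--4]{PS}. Every mixed Hodge structure has a functorial splitting $\bigoplus I^{p,q}$ over $\C$, due to Deligne, in which the Hodge filtration is $\mathsf F^p=\bigoplus_{r\geq p}I^{r,q}$. If $\Delta$ is an snc divisor on a smooth projective variety $M$ of dimension $k$, then
\begin{equation}\label{eq:hodge}
H^i(M,\omega_M(\Delta))=\mathsf F^kH^{k+i}(M\setminus\Delta,\C)=\bigoplus_{q=0}^kI^{k,q}.
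\end{equation}
Taking $i=0$, we say that a logarithmic form on a projective variety of dimension $k$ has \emph{level $j$} if it lies in $I^{k,k-j}$. By functoriality, this does not depend on the choice of $M$ and $\Delta$. Every logarithmic form is uniquely a sum of forms of levels $0,\dots,k$, and holomorphic forms on $M$ have level $k$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $k=\dim G$. The residue along any divisor over $G$ is a morphism of mixed Hodge structures of type $(-1,-1)$, so it preserves the level. Hence, if a logarithmic form has no pole along such a divisor, then none of its components has one. This shows that $H^0(\cA_G)$ is the direct sum of its subspaces $L_j(G)$ of level $j$. Forms of level $k$ have no residues, so $L_k(G)=H^0(\omega_{\tilde G})=\Lambda_k(G)$.

For $j<k$ we use induction on $k$, and keep the notation of Proposition~\ref{prop:sequence}. By that proposition, the residue map $L_j(G)\to\bigoplus_FL_j(F)$ is injective. We determine its image.

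Let $j=k-1$. The residues of $\varphi\in L_{k-1}(G)$ have no polar centres. By Proposition~\ref{prop:inversion} on $G^\circ$, all polar centres of $\varphi$ have codimension one, so $\varphi\in H^0(\omega_{\tilde G}(D))$. Its residues therefore satisfy~\eqref{eq:gysin}. Conversely, an element of $\Lambda_{k-1}(G)$ lifts to $H^0(\omega_{\tilde G}(D))\subset H^0(\cA_G)$, and the component of level $k-1$ of the lift is again a lift.

Let $j\leq k-2$. We claim that
\begin{equation}\label{eq:recursion}
L_j(G)\cong\ker\Big(\partial\colon\bigoplus_FL_j(F)\to\bigoplus_WL_j(W)\Big).
\end{equation}
Take $\eta$ in this kernel. By Proposition~\ref{prop:sequence}, it has local lifts to $\cA_G$, and these differ by sections of $\cK_G$. So the class $\delta_B\eta\in H^1(\omega_{\tilde G}(B))$ comes from $H^1(\omega_{\tilde G})=H^{k,1}(\tilde G)$. It therefore lies in the summand $I^{k,1}$ of~\eqref{eq:hodge}. On the other hand, $\delta_B$ is the map induced on $\mathsf F^k$ by the Gysin morphism
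$$H^{k-1}(D\setminus B)(-1)\longrightarrow H^{k+1}(\tilde G\setminus B)$$
of mixed Hodge structures. As $\eta$ has level $j$, the class $\delta_B\eta$ lies in $I^{k,k-j}$. Since $k-j\geq2$, it is zero. Thus $\eta$ lifts to $H^0(\omega_{\tilde G}(B+D))$. The lift is a section of $\cA_G$ by Lemma~\ref{lem:model}, and we take its component of level $j$. This proves~\eqref{eq:recursion}.

Among the conditions defining $\Lambda_j(G)$, those with $F_{k-1}$ fixed define $\bigoplus_F\Lambda_j(F)$. By induction this space is $\bigoplus_FL_j(F)$. The remaining condition is balancing at $i=k-1$. By induction applied to the faces $W$, it is equivalent to $\partial\eta=0$. So the right hand side of~\eqref{eq:recursion} is $\Lambda_j(G)$.
\end{proof}

\begin{corollary}\label{cor:arbitrary}
Let $P$ be any configuration in $\PP^n$, and let $M$ and $\Delta$ be as in~\eqref{eq:push}. Then $M$ and the strata of $\Delta$ which are mapped onto faces form an admissible configuration, and for this configuration
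$$H^0(\PP^n,\cI_{\RP}(d-n-1))\cong\bigoplus_{j=0}^n\Lambda_j(M).$$
\end{corollary}

\begin{proof}
The strata are smooth, and $H^0(\cA_M)=H^0(\cA_{\PP^n})$ by Lemma~\ref{lem:snc}(1). Apply~\eqref{eq:ideal} and Theorem~\ref{thm:structure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
The complex $\Sigma_P$ has dimension at most $n-1$, and its $(n-1)$-simplices are the flags from vertices to $X$. All points of a smooth projective curve have the same nonzero Gysin class. So for $j=0$, condition~\eqref{eq:gysin} reads $\sum_{F_0}\eta_\Phi=0$. Together with balancing, this says that $\sum\eta_\Phi\Phi$ is a reduced cycle. Hence $\Lambda_0(X)=\tilde H_{n-1}(\Sigma_P,\C)$.

By Theorem~\ref{thm:structure}, the iterated residues at the vertices map $H^0(\cA_X)$ onto this space, with kernel $\bigoplus_{j\geq1}L_j(X)$. If the faces of dimension $j$ have geometric genus zero, then $\Lambda_j(X)=0$. We conclude with~\eqref{eq:ideal}.
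\end{proof}

Now let $P$ be a polypol in $X$. For a flag $\Phi$ from $F=F_j$ to $X$, put $c_\Phi=\prod_{i=j}^{n-1}[F_{i+1}:F_i]$. This family is balanced, because the square of the cellular boundary is zero. Moreover,
\begin{equation}\label{eq:balanced}
\text{every balanced family on the flags from $F$ to $X$ has the form }\eta_\Phi=c_\Phi\,\eta_F .
\end{equation}
This is clear for $j\geq n-1$. For $j\leq n-2$, balanced families are the top-dimensional reduced cycles of the complex of chains strictly between $F$ and $X$. That complex is the link of a simplex in the sphere $\Sigma_P$, so its top reduced homology has rank one.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:count}]
By~\eqref{eq:balanced}, the space $\Lambda_j(X)$ is the kernel of
$$\bigoplus_{\dim F=j}H^0(\omega_{\tilde F})\longrightarrow\bigoplus_{\dim G=j+1}H^1(\omega_{\tilde G}),\qquad(\eta_F)_F\longmapsto\Big(\sum_{F\subset G}[G:F]\,\gamma(\eta_F)\Big)_G .$$
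The map $\gamma$ is Serre dual to the restriction $H^j(\cO_{\tilde G})\to H^j(\cO_{\tilde F})$, which is complex conjugate to the restriction of holomorphic $j$-forms. Hence $\dim\Lambda_j(X)=\dim\coker\rho_j$. As $\Sigma_P$ is a sphere, $\Lambda_0(X)$ has dimension one. So a polypol in any ambient variety satisfies
\begin{equation}\label{eq:count}
h^0(X,\cA_X)=1+\sum_{j=1}^{n-1}\dim\coker\rho_j+p_g(X).
\end{equation}
For $X=\PP^n$ this is Theorem~\ref{thm:count}. It implies the uniqueness in Theorem~\ref{thm:main}, since in genus zero the targets of $\rho_1,\dots,\rho_{n-1}$ vanish.

Let $A_P$ be the adjoint given by a generator $\varphi$ of $L_0(\PP^n)$. The iterated residues of $\varphi$ form a nonzero multiple of the fundamental cycle of $\Sigma_P$, so none of them is zero. By Lemma~\ref{lem:snc}(2), every proper face is a polar centre of $\varphi$. In particular, $A_P$ contains no facet. A vertex is the centre of a divisor $E$ with $\ord_EA_P=\ord_E\HP-k_E-1$. If the pair is log canonical at the vertex, this forces $\ord_EA_P=0$, so the vertex is not on $A_P$.
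\end{proof}

\section{Wachspress coordinates}\label{sec:coordinates}

After a positive twist, there is no obstruction to lifting residues.

\begin{proof}[Proof of Theorem~\ref{thm:coordinates}]
Put $X=\PP^n$, $V_G=H^0(\cA_G(m))$ and $K_G=H^0(\omega_{\tilde G}(m))$. The pullback of $\cO(m)$ to $\tilde G$ is nef and big. So $H^1(\cK_G(m))\subset H^1(\omega_{\tilde G}(m))=0$ by Kawamata--Viehweg vanishing~\cite[Thm.~2.64]{KM}, and Proposition~\ref{prop:sequence} gives exact sequences
\begin{equation}\label{eq:twisted}
0\longrightarrow K_G\longrightarrow V_G\longrightarrow\bigoplus_FV_F\longrightarrow\bigoplus_WV_W .
\end{equation}
For $\varphi\in V_X$ and a face $Q$, there is by~\eqref{eq:balanced} an element $\varphi_Q\in V_Q$ with $\Res_\Phi\varphi=c_\Phi\varphi_Q$ for all flags $\Phi$ from $Q$ to $X$. These elements satisfy $\Res_F\varphi_G=[G:F]\varphi_F$.

Let $V^j\subset V_X$ consist of the $\varphi$ with $\varphi_Q=0$ whenever $\dim Q<j$. Then $V^0=V_X$ and $V^{n+1}=0$. By~\eqref{eq:twisted}, the $\varphi_Q$ define injections
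$$V^j/V^{j+1}\longrightarrow\bigoplus_{\dim Q=j}K_Q .$$
It remains to show that these are surjective.

Fix $Q$ and $\eta\in K_Q$. Set $\psi_Q=\eta$, and $\psi_G=0$ if $G\not\supset Q$. For $G\supsetneq Q$ we choose, by induction on the dimension, an element $\psi_G\in V_G$ with $\Res_F\psi_G=[G:F]\psi_F$ for all $F$. This is possible by~\eqref{eq:twisted}, because $\sum_F[G:F][F:W]=0$. The form $\varphi=\psi_X$ has $\varphi_G=\psi_G$ for all $G$. So it lies in $V^{\dim Q}$ and maps to $\eta$.
\end{proof}

\begin{remark}
The same argument shows that, for a facet $F$, the forms $\psi_F$ span $V_F$. Hence $\Res_F\colon V_X\to V_F$ is surjective. Assume that the faces have genus zero. In an affine chart, dividing $V_X$ by the generator of $H^0(\cA_X)$ gives a space of rational functions with denominator $A_P$. It contains all polynomials of degree at most $m$. Its restriction to $F$ is $V_F$ divided by the generator of $H^0(\cA_F)$, and so depends only on $F$ and its faces. This is the compatibility needed to join two finite elements along a common facet. We make no claim about the real zeros of $A_P$.
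\hfill$\diamondsuit$
\end{remark}

\section{Faces of positive genus}\label{sec:sharp}

We prove the three parts of Proposition~\ref{prop:sharp} in turn. Each uses the exact count~\eqref{eq:count}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(1)]
One direction is Theorem~\ref{thm:main}. Conversely, let $P$ be a quasi-regular polypol in $\PP^n$, $n\geq2$, with a unique adjoint. Then $\rho_1$ and $\rho_{n-1}$ are surjective. The source of $\rho_{n-1}$ is $H^0(\PP^n,\Omega^{n-1})=0$, so the facets have geometric genus zero.

Consider the functional $(\eta_F)\mapsto\sum_F\int_{\sigma_F}\eta_F$ on the target of $\rho_1$. If $G$ is a two-dimensional face, a holomorphic $1$-form on $\tilde G$ is closed, and is regular near the disc $\sigma_G$. Its integral over $\partial\sigma_G$ is therefore zero. So the functional vanishes on the image of $\rho_1$, and hence identically. Thus, for each edge $F$, all holomorphic differentials on $\tilde F$ have integral zero over the arc $\sigma_F$. By Abel's theorem, the two endpoints of the arc are linearly equivalent. They are distinct, so $F$ is rational. For $n\leq3$, the edges and facets are all the proper faces of positive dimension.
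\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(2)]
For a small general $\epsilon>0$, put
$$g(r,u)=1+\epsilon\,r^2(r-1)\,u(1-u)\big(u^2+(1-u)^2\big),$$
and consider the cell
$$\sigma=\big\{(r,s,u,z)\in\R^4:\ s^2\leq r\leq1,\ \ 0\leq u\leq1,\ \ 0\leq z\leq\sqrt{g(r,u)}\big\}.$$
It has the face structure of the product of a $2$-gon and a square. Let $P$ consist of the Zariski closures of its faces. Since $g=1$ for $r=1$ and for $u\in\{0,1\}$, these are linear spaces or parabolic cylinders, with two exceptions:
$$G=\{z^2=g(r,u)\}\qquad\text{and}\qquad F=\{z^2=g(r,u),\ r=s^2\}.$$
Each closure meets $\sigma$ exactly in the corresponding closed cell and is smooth along it. So $P$ is a quasi-regular polypol. The threefold $G$ is a cylinder over the surface $S=\{z^2=g(r,u)\}\subset\C^3$, hence $p_g(G)=0$.

The substitution $x=su$, $y=s(1-u)$ identifies $F$ birationally with the double plane branched along the sextic
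$$w^6+\epsilon\,xy(x^2+y^2)\big((x+y)^2-w^2\big)=0 .$$
By Bertini's theorem, this curve is smooth outside the line $w=0$. On that line its only singularity is a node, at $(x:y:w)=(1:-1:0)$. So $F$ is birational to a K3 surface, and $H^0(\omega_{\tilde F})$ is spanned by
$$\frac{dx\wedge dy}{z}=-\frac{dr\wedge du}{2z}.$$
The right hand side is a form on $S$. It is holomorphic on a smooth projective model of $S$, being half the trace of a holomorphic form under the double cover $F\dashrightarrow S$. Its pullback to $\tilde G$ is a holomorphic $2$-form which restricts to the generator on $F$. As $F$ is the only face of positive dimension and positive genus, the maps $\rho_1,\rho_2,\rho_3$ are surjective. The adjoint is unique by Theorem~\ref{thm:count}.

For $n>4$ we take $\sigma\times[0,1]^{n-4}$. The faces of positive dimension and positive genus are the $F\times\{v\}$, where $v$ is a vertex of the cube. Each $G\times\{v\}$ contains exactly one of them, so the same argument applies.
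\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(3)]
In $\PP^3$ with coordinates $(x:y:z:w)$, consider the quartic
$$S=\big\{w(x^2y+xy^2+z^3)+z(x^3+y^3+z^3)=0\big\}.$$
It has a triple point at $o=(0:0:0:1)$, and projection from $o$ shows that it is rational. The tangent cone at $o$ is the cone over a smooth cubic $C$, so this singularity is simple elliptic. The surface contains the three coordinate lines in the plane $z=0$. It is smooth at $(1:0:0:0)$ and $(0:1:0:0)$, and it misses $(0:0:1:0)$.

Let $P$ be obtained from the coordinate tetrahedron by replacing the plane $z=0$ with $S$. This does not change the poset. Let $X'$ be the blowup of $\PP^3$ at $o$, with exceptional plane $E$. Let $P'$ consist of the strict transforms of the faces other than $o$, together with their nonempty intersections with $E$. The new faces are $E$, two lines, the cubic $C$ and three points. Thus $P'$ has the poset of a tetrahedron with one vertex cut off. Since $C$ is smooth, every face of $P'$ is smooth at its vertices, and $P'$ is a polypol in $X'$.

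All faces of $P'$ other than $C$ are rational. So $\rho_1$ has source zero and a one-dimensional target, and~\eqref{eq:count} gives $h^0(\cA_{X'})=2$. Every face of $P'$ is mapped onto a face of $P$. Hence $H^0(\cA_{X'})\subset H^0(\cA_{\PP^3})$, and $P$ has at least a pencil of adjoints.
\end{proof}

\end{document}
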